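# A pigeonhole proof of the cuplength bound for Lagrangian intersections in generalised cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirschi and Porcelli proved, under an orientation hypothesis, that a closed relatively exact Lagrangian meets each of its Hamiltonian images in at least as many points as its cuplength in a multiplicative generalised cohomology theory. We give a short proof. Beyond the standard compactness and Fredholm theory of discs, it uses the pigeonhole principle, Sard's theorem and one Pontryagin–Thom collapse.

## 1. Introduction

### The theorem

Let $(X,\omega)$ be a closed symplectic manifold or a Liouville manifold. Let $L^n\subset X$ be a closed connected Lagrangian with $\omega\cdot\pi_2(X,L)=0$. Let $L'=\phi(L)$, where $\phi$ is the time-one map of a Hamiltonian $H_t$. After a cutoff, $H$ has compact support.

Fix a compatible almost complex structure $J$, convex at infinity in the Liouville case. (A Liouville manifold of infinite type may be replaced by the completion of a subdomain containing $L$ and the support of $H$. All hypotheses pass to this open subset.)

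Let $R$ be a ring spectrum, not necessarily commutative. The *$R$-cuplength* of $L$ is
$$c_R(L)=\min\{k\ge1:\ \alpha_1\cdots\alpha_k=0\text{ for all }\alpha_1,\dots,\alpha_k\in\widetilde R^*(L)\}.$$

Let $\mathbb D$ be the closed unit disc. Let $\mathcal A$ be the component of the constants in the Hilbert manifold of $W^{3,2}$ maps $(\mathbb D,\partial\mathbb D)\to(X,L)$, and define $\mathrm{ev}\colon\mathcal A\to L$ by $\mathrm{ev}(u)=u(-1)$. The linearisations $D_u$ of $\bar\partial_J$, defined using a connection, form a family of Fredholm operators over $\mathcal A$. Denote its index bundle by $\mathrm{Ind}$. Our hypothesis is:

> **(O)** The pullback of $\mathrm{Ind}-\mathrm{ev}^*TL$ to every compact manifold mapping to $\mathcal A$ is $R$-orientable.

**Theorem.** *If (O) holds, then $\#(L\cap L')\ge c_R(L)$. No transversality is assumed.*

This contains the main theorem of Hirschi and Porcelli [HP, Theorem 1.9]. They assume that $\mathrm{Ind}$ is $R$-orientable [HP, Assumption 1.6, made precise in §2.3]. Since $\mathrm{Ind}$ restricts to $TL$ on the constant discs (see (A) below), their assumption makes $TL$ orientable too, and so implies (O).

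### Previous work

For $\mathbb Z/2$-cohomology the bound is due to Hofer [Ho] and Floer [Fl]. Albers and Hein [AH] reproved that case by stretching a strip with widely spaced marked points, representing the cup product by Morse theory. Gong [Go] gave a short proof for cotangent bundles, in ordinary cohomology, using spectral invariants. Blakey [Bl] and Blakey–Bonciocat [BB] obtain related bounds for exact Lagrangians from Floer homotopy types.

To my knowledge, the only previous proof for general $R$ in the relatively exact setting is that of [HP]. It does Lusternik–Schnirelmann theory on the space of all finite-energy holomorphic strips between $L$ and $L'$, which may be very singular. It uses:

1. Hofer's theorems that this space is compact and is approximated by spaces of long finite strips;
2. continuity of generalised cohomology, and a treatment of products, on spaces that need not be CW complexes;
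3. Atiyah duality and fundamental classes along arbitrary compact subsets of manifolds;
4. an index function, a deformation lemma and a min–max argument.

### What is new

The contribution is a proof that needs none of 1–4. We stop the stretching at a finite length and record its outcome as a covering statement:

> If $L\cap L'$ has at most $N$ points, then every sufficiently long solution sends one of $N$ fixed boundary points into a fixed union of disjoint balls in $L$.

This follows from the pigeonhole principle (§4). It is an open condition on maps, so it survives a generic perturbation of the equation. We may therefore replace the solution space by a closed manifold cobordant to $L$ (§5), where elementary topology finishes the proof (§6).

Compared with [AH], no Morse model of the product and no incidence conditions are needed. This is why the argument works for every $R$ at once. It also gives the slightly weaker hypothesis (O), which does not require $L$ to be $R$-orientable.

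The individual ingredients are known. The equation is Gromov's [Gr], with the cutoff used by Oh [Oh]. Widely spaced marked points appear in [Sch, AM, AH]. Porcelli [Po] used cobordisms of regular moduli spaces of discs in generalised homology, and [HP] remark that such an argument would give their injectivity statement for discs if their moduli space were regular.

## 2. Standard tools

Besides basic differential topology [Hi], we use the following textbook facts.

Let $\Sigma$ be $\mathbb D$ or $Q=(-\frac12,\frac12)\times[0,1]$. An *inhomogeneous term* is a smooth section $\nu$ of $\Lambda^{0,1}T^*\Sigma\otimes_{\mathbb C}TX$ over $\Sigma\times X$. We write $\nu(u)$ for its restriction to the graph of $u$.

**(A) Fredholm theory** [MS, §3.1, Appendices B and C]. The map $u\mapsto\bar\partial_Ju-\nu(u)$ is a smooth section of the bundle over $\mathcal A$ with fibre $W^{2,2}(\Lambda^{0,1}T^*\mathbb D\otimes u^*TX)$. Its zeros are smooth maps. Its linearisation differs from $D_u$ by an operator of order zero, which is compact, and it has index $n$.

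At a constant disc, $D_u$ is the standard $\bar\partial$ operator on maps $(\mathbb D,\partial\mathbb D)\to(\mathbb C^n,\mathbb R^n)$. Its kernel is the space of constants $\mathbb R^n=T_uL$, so it is onto.

**(B) Gromov compactness without bubbles** [MS, Chapter 4, §8.1, Appendix B]. Let $K\subset X$ be compact. Let $u_i\colon\Sigma\to K$ be smooth solutions of $\bar\partial_Ju_i=\tau_i\nu(u_i)$ with boundary on $L$, where $\tau_i\in[0,1]$. If $\int|du_i|^2$ is bounded, then a subsequence converges in $C^\infty_{\rm loc}$.

Indeed, if $|du_i|$ were unbounded on a compact set, rescaling and removal of singularities would give a nonconstant $J$-holomorphic sphere, or disc with boundary on $L$. Its area would be positive, contradicting $\omega\cdot\pi_2(X,L)=0$. Local gradient bounds give convergence by elliptic bootstrapping.

**(C) Orientations and products** (see [Ru, §V.1] for orientations). Over a compact manifold:

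- If two of the virtual bundles $V$, $V'$, $V\oplus V'$ are $R$-orientable, so is the third.
- An $R$-orientable vector bundle $V$ has a Thom class $\theta$, and $x\mapsto x\cdot\theta$ is an isomorphism from the cohomology of the base to $\widetilde R^*(\mathrm{Th}\,V)$.
- If open sets $U_1,\dots,U_N$ cover the manifold $M$ and $x_j\in R^*(M)$ vanishes on $U_j$, then $x_1\cdots x_N=0$. Indeed, $x_j$ lifts to $R^*(M,U_j)$, so the product lifts to $R^*(M,M)=0$.

## 3. The equation

We may assume that $L\cap L'$ is finite. Define $Y_t$ by $\omega(Y_t,\cdot)=dH_t$. A *chord* is a path $x\colon[0,1]\to X$ with endpoints on $L$ and $\dot x=Y_t(x)$. Chords correspond bijectively to points of $L\cap L'$, by $x\mapsto x(1)$. Let $B\subset L$ be a finite union of disjoint open balls containing the starting points of all chords.

Let $\mathcal P$ be the component of the constants in the space of smooth paths with endpoints on $L$. The *action* of $\gamma\in\mathcal P$ is
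$$a(\gamma)=\int_{[0,1]^2}w^*\omega+\int_0^1H_t(\gamma(t))\,dt,$$
where $s\mapsto w(s,\cdot)$ is a smooth path in $\mathcal P$ from a constant to $\gamma$. Two choices of $w$ glue to a disc with boundary on $L$, which has area zero. So $a$ is a well-defined continuous function on $\mathcal P$.

Let $N$ be the number of distinct actions of chords in $\mathcal P$. Then $N\le\#(L\cap L')$, and we shall prove that $c_R(L)\le N$.

Identify $\mathbb D\setminus\{\pm1\}$ conformally with the strip $\mathbb R\times[0,1]$. For an integer $\ell\ge2$, choose a smooth compactly supported $\beta\colon\mathbb R\to[0,1]$ with $\beta=1$ on $[0,(N+1)\ell]$ and $\int|\beta'|=2$. Let $Z$ be the set of $(u,\tau)\in\mathcal A\times[0,1]$ satisfying
$$\partial_su+J\big(\partial_tu-\tau\beta(s)Y_t(u)\big)=0,\tag{1}$$
and put $Z_\tau=\{u:(u,\tau)\in Z\}$. Equation (1) reads $\bar\partial_Ju=\tau\nu(u)$ with $\nu=(\beta\,dt\otimes Y_t)^{0,1}$. This $\nu$ vanishes near $\pm1$, so it is an inhomogeneous term on $\mathbb D$.

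For a solution of (1),
$$|\partial_su|^2=\omega(\partial_su,J\partial_su)=\omega(\partial_su,\partial_tu)+\tau\beta(s)\,\partial_s\big(H_t(u)\big).\tag{2}$$
Since $\int u^*\omega=0$, integration by parts gives
$$\int_{\mathbb R\times[0,1]}|\partial_su|^2=-\tau\int_{\mathbb R\times[0,1]}\beta'(s)H_t(u)\le\tau C,\qquad C:=2\max|H|.\tag{3}$$
In particular $Z_0=L$, the set of constant discs.

Each slice $u(s,\cdot)$ lies in $\mathcal P$, because the slices shrink to a point as $s\to-\infty$. For $u\in Z_1$ and $0\le s\le s'\le(N+1)\ell$, integrating (2) gives
$$a(u(s',\cdot))-a(u(s,\cdot))=\int_{[s,s']\times[0,1]}|\partial_su|^2.\tag{4}$$

All solutions take values in a compact set $K$ independent of $\ell$. If $X$ is closed, take $K=X$. Otherwise convexity provides a proper function $\rho\ge0$ that is plurisubharmonic outside a compact set. Choose $K=\{\rho\le c\}$ containing that set, $L$, and the supports of all $H_t$. The open set $\{\rho\circ u>c\}$ misses $\partial\mathbb D$, and $\rho\circ u$ is subharmonic on it. It is therefore empty, by the maximum principle.

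For fixed $\ell$, (1) and (3) bound the conformally invariant integral $\int|du|^2$. Hence $Z$ is compact, by (B).

## 4. The covering lemma

**Lemma 1.** *If $\ell$ is large enough, every $u\in Z_1$ satisfies $u(j\ell,0)\in B$ for some $j\in\{1,\dots,N\}$.*

*Proof.* Call a smooth map $v\colon Q\to K$ a *window* if it has boundary on $L$ and solves $\partial_sv+J(\partial_tv-Y_t(v))=0$. Put $E(v)=\int_Q|\partial_sv|^2$. Then:

> $(*)$ If $v_i$ are windows with $E(v_i)\to0$, a subsequence of the paths $v_i(0,\cdot)$ converges smoothly to a chord.

Indeed, by (B) a subsequence of the $v_i$ converges to a window $v$. It has $\partial_sv=0$, and hence $\partial_tv=Y_t(v)$.

All chords start in the open set $B$. So $(*)$ gives a constant $\hbar>0$ such that every window with $v(0,0)\notin B$ has $E(v)\ge\hbar$.

Suppose that for arbitrarily large $\ell$ there is $u\in Z_1$ with $u(j\ell,0)\notin B$ for all $j=1,\dots,N$. For integers $0<m<(N+1)\ell$, the maps $v_m(s,t)=u(m+s,t)$ are windows. By (3), their energies sum to at most $C$. So for each $j=0,\dots,N$, one of the $T:=\ell-1$ integers strictly between $j\ell$ and $(j+1)\ell$, say $m_j$, satisfies
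$$E(v_{m_j})\le C/T.$$

Put $\gamma_j=u(m_j,\cdot)\in\mathcal P$. The window $v_{j\ell}$ lies between the slices $\gamma_{j-1}$ and $\gamma_j$, so (4) gives
$$a(\gamma_j)-a(\gamma_{j-1})\ge E(v_{j\ell})\ge\hbar\qquad(j=1,\dots,N).$$

Now let $\ell\to\infty$. By $(*)$, along a subsequence each $\gamma_j$ converges to a chord $x_j\in\mathcal P$. Then $a(x_0)<a(x_1)<\dots<a(x_N)$. But chords in $\mathcal P$ have only $N$ distinct actions, a contradiction. ∎

## 5. The injectivity lemma

**Lemma 2.** *Assume (O) and fix $\ell$. Every open set $U\subset\mathcal A$ containing $Z_1$ contains a closed manifold $M$ such that $\mathrm{ev}^*\colon R^*(L)\to R^*(M)$ is injective.*

*Proof.* **Step 1: a cobordism from $L$ to $M$.** Choose inhomogeneous terms $\nu_1,\dots,\nu_k$ such that, at every $(u,\tau)\in Z$, the forms $\nu_i(u)$ span the cokernel of the linearisation of (1) in $u$. This is possible at any one point, because smooth forms are dense and every smooth form along the graph of $u$ extends to $\mathbb D\times X$. Spanning is an open condition and $Z$ is compact, so finitely many terms suffice.

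On $\mathcal A\times[0,1]\times\mathbb R^k$ consider the section
$$F(u,\tau,y)=\bar\partial_Ju-\tau\Big(\nu+\sum_iy_i\nu_i\Big)(u).$$
Let $S$ be the set of zeros of $F$ at which the linearisation in $(u,y)$ is onto. By (A), its part over $\tau=0$ is exactly $L\times\{0\}\times\mathbb R^k$. Together with the choice of the $\nu_i$, this shows that $S$ contains $Z\times\{0\}$.

By the implicit function theorem, $S$ is a manifold of dimension $n+k+1$. The function $\tau$ is a submersion on it, and $\partial S=\{\tau=0\}\cup\{\tau=1\}$. The projection $p\colon S\to\mathbb R^k$ has compact zero set $Z\times\{0\}$.

Choose an open neighbourhood $S'$ of $p^{-1}(0)$, with compact closure in $S$, such that $u\in U$ whenever $(u,1,y)\in S'$. For all small $y$, the fibre $p^{-1}(y)$ misses the compact set $\overline{S'}\setminus S'$, and $S'$ contains $L\times\{0\}\times\{y\}$. By Sard's theorem, some such $y$ is a regular value of both $p$ and $p|_{\partial S}$. Then
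$$W=S'\cap p^{-1}(y)$$
is a compact $(n+1)$-manifold. Its boundary consists of $L$ at $\tau=0$ and a closed manifold $M\subset U$ at $\tau=1$. Moreover $d\tau|_{TW}\ne0$ along $\partial W$.

The bundle $TW$ is the kernel of the linearisation of $F$ in $(u,\tau)$, which is onto because $y$ is regular. This linearisation differs from $(\xi,\sigma)\mapsto D_u\xi$ by a continuous family of compact operators. Hence $TW$ is stably isomorphic to the pullback of $\mathrm{Ind}\oplus\mathbb R$.

**Step 2: the collapse.** Choose an embedding $g\colon W\to\mathbb R^q$. Then
$$(\mathrm{ev},g,\tau)\colon W\to L\times\mathbb R^q\times[0,1]$$
is an embedding that meets the boundary transversely, exactly along $\partial W$. Up to trivial summands, its normal bundle $V$ is $\mathrm{ev}^*TL-\mathrm{Ind}$. By (O) and (C), $V$ has a Thom class $\theta$.

Collapsing the complement of a tubular neighbourhood of $W$ gives a homotopy of based maps from the one-point compactification,
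$$c_\tau\colon(L\times\mathbb R^q)^+\to\mathrm{Th}\,V,\qquad\tau\in[0,1].$$
The map $c_1$ takes values in $\mathrm{Th}(V|_M)$. The map $c_0$ is the collapse map for the graph of $g|_L\colon L\to\mathbb R^q$. All of $L\times\mathbb R^q$ is a tubular neighbourhood of this graph, so $c_0$ is a homotopy equivalence onto $\mathrm{Th}(V|_L)$.

Suppose that $\alpha\in R^*(L)$ and that $\mathrm{ev}^*\alpha$ vanishes on $M$. Put $\zeta=\mathrm{ev}^*\alpha\cdot\theta\in\widetilde R^*(\mathrm{Th}\,V)$. Then $\zeta$ vanishes on $\mathrm{Th}(V|_M)$, so
$$c_0^*\zeta=c_1^*\zeta=0.$$
Hence $\zeta$ vanishes on $\mathrm{Th}(V|_L)$. There it equals $\alpha\cdot\theta|_L$, since $\mathrm{ev}$ is the identity on constant discs. The Thom isomorphism gives $\alpha=0$. ∎

## 6. Proof of the theorem

Fix $\ell$ as in Lemma 1. For $j=1,\dots,N$, define $\mathrm{ev}_j\colon\mathcal A\to L$ by $\mathrm{ev}_j(u)=u(j\ell,0)$, and put $U_j=\mathrm{ev}_j^{-1}(B)$. These open sets cover $Z_1$. By Lemma 2, their union contains a closed manifold $M$ for which $\mathrm{ev}^*\colon R^*(L)\to R^*(M)$ is injective. (In particular $N\ge1$: apply this to $\mathbb Z/2$-cohomology, for which (O) always holds.)

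Let $\alpha_1,\dots,\alpha_N\in\widetilde R^*(L)$. Each $\alpha_j$ vanishes on $B$, because $L$ is connected and $B$ is a disjoint union of balls. Moving the evaluation point along $\partial\mathbb D$ shows that $\mathrm{ev}_j$ is homotopic to $\mathrm{ev}$. So the class $\mathrm{ev}^*\alpha_j=\mathrm{ev}_j^*\alpha_j\in R^*(M)$ vanishes on $M\cap U_j$. By (C),
$$\mathrm{ev}^*(\alpha_1\cdots\alpha_N)=0\quad\text{in }R^*(M).$$
Injectivity gives $\alpha_1\cdots\alpha_N=0$. Therefore
$$c_R(L)\le N\le\#(L\cap L').\qquad∎$$
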